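\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\K{{\mathbb K}}
\def\P{{\mathbb P}}
\def\an{\mathrm{an}}
\def\Ob{\bar{\mathcal O}}
\def\cC{\mathcal C}
\def\cM{\mathcal M}

\title[A criterion for the equidistribution of small points]{Good height functions on quasi-projective varieties: a necessary and sufficient condition for equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gauthier proved that the small points of a good height function on a quasi-projective variety over a number field equidistribute. We replace the three conditions defining a good height by a single scale-invariant one. It gives equidistribution at every place, and the existence of the limit measure becomes part of the conclusion.

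We then prove a strong converse, valid for arbitrary functions whose generic small sequences have bounded height. The condition holds as soon as, at one archimedean place, the limit measures of the sequences dominated by small ones have a non-zero common minorant, or a finite common majorant on a set which one of them charges. For adelic line bundles on quasi-projective varieties, a one-sided bound on the local distribution of small points therefore forces exact equidistribution at all places.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\bar L$ be an ample line bundle with a semi-positive adelic metrization on a projective variety $X$ over a number field $\K$. Extending the work of Szpiro, Ullmo and Zhang \cite{SUZ}, Yuan \cite{Yuan} showed that the Galois orbits of a generic sequence of points whose heights tend to $h_{\bar L}(X)$ equidistribute at every place.

Many natural heights escape this statement, the canonical height of a marked point in a family of dynamical systems being a typical example. After K\"uhne's work on families of abelian varieties \cite{Kuhne1}, two general extensions were found. Yuan and Zhang \cite{YZ} built a theory of adelic line bundles on quasi-projective varieties; see \cite{Biswas,BC} for later developments. Gauthier \cite{G} considered an arbitrary function $h$ on the algebraic points, and proved equidistribution when $h$ is \emph{good}, that is, when it is suitably related to a sequence of semi-positive line bundles on projective models. In another direction, Balla\"y and Sombra \cite{BS} gave a sufficient condition for a fixed adelic divisor, on a projective or quasi-projective variety. It covers the toric heights of \cite{BPRS} and the semiabelian heights of \cite{Kuhne2}. They ask whether their condition is necessary, and prove that it is under an extra assumption which holds in the semi-positive toric case.

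Here we work in Gauthier's setting and determine the exact range of his theorem. We also find that the converse needs much less than equidistribution as an input.

\subsection*{Weakly good height functions and equidistribution}

Let $V$ be a geometrically irreducible quasi-projective variety of dimension $k\geq1$ over $\K$. Fix a compactification $X\subset\P^r$, and let $\bar H$ be $\mathcal O(1)$ with the Fubini--Study metric at the archimedean places and the standard metric at the others. A \emph{model} is a projective variety $Y$ with a birational morphism $\psi:Y\to X$. We still write $\bar H$ for $\psi^*\bar H$.

A sequence $F=(F_i)_i$ of non-empty Galois-invariant finite subsets of $V(\bar\Q)$ is \emph{generic} if each hypersurface meets only finitely many $F_i$. It then lifts to any given model for large $i$. For a function $h:V(\bar\Q)\to\R$, let $h(F_i)$ be the mean of $h$ on $F_i$. The sequence is \emph{$h$-small} if $h(F_i)\to0$, and it has \emph{bounded height} if $h_{\bar H}(F_i)$ is bounded. We denote by $\mu_{F_i,v}$ the uniform probability measure on $F_i\subset X_v^\an$.

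To a big and nef $\Q$-line bundle $L$ on a model $Y$, with a semi-positive adelic continuous metrization $\bar L$, we attach
\[
\theta(L):=k\frac{(L^{k-1}\cdot H)}{(L^k)},\quad
\varepsilon(\bar L,F):=\limsup_i h_{\bar L}(F_i)-h_{\bar L}(Y),\quad
\mu_{\bar L,v}:=\frac{\psi_*c_1(\bar L)_v^k}{(L^k)}.
\]
In \cite{G}, the function $h$ is good at $v$ if there are such bundles $\bar L_n$ satisfying:
\begin{enumerate}
\item[(G1)] $\varepsilon(\bar L_n,F)\to0$ for every generic $h$-small sequence $F$;
\item[(G2)] $(L_n^k)$ has a positive limit, and $\mu_{\bar L_n,v}$ tends to a probability measure on $V_v^\an$;
\item[(G3)] if $k>1$, the numbers $(\bar M^j\cdot\bar L_n^{k+1-j})$, $2\leq j\leq k+1$, are bounded for each ample semi-positive $\bar M$ on $X$.
\end{enumerate}
We read (G3) as a bound on absolute values, for a reason given in \S\ref{sec:sharp}.

\begin{definition}
A function $h:V(\bar\Q)\to\R$ is a \emph{weakly good height} if it has a generic small sequence, and if there are big and nef $\Q$-line bundles $L_n$ on models $X_n$, with semi-positive adelic continuous metrizations, such that
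\begin{equation}\label{eq:good}
\lim_{n\to\infty}\theta(L_n)\,\varepsilon(\bar L_n,F)=0\quad\text{for every generic $h$-small sequence $F$.}
\end{equation}
\end{definition}

Conditions (G2) and (G3) force $\theta(L_n)$ to be bounded (\S\ref{sec:sharp}). So a height which is good at one place and has a generic small sequence is weakly good.

\begin{theorem}[Equidistribution of small points]\label{tm:equi}
Let $h$ be a weakly good height on $V$ and let $v$ be any place of $\K$. The measures $\mu_{\bar L_n,v}$ converge weakly on $X_v^\an$ to a probability measure $\mu_v$ which gives no mass to hypersurfaces defined over $\K$; in particular $\mu_v(V_v^\an)=1$. For every generic $h$-small sequence $F$, the measures $\mu_{F_i,v}$ converge weakly to $\mu_v$.

When $h\geq0$, genericity can be relaxed to the condition that $\#(F_i\cap Z)=o(\#F_i)$ for every hypersurface $Z$ defined over $\K$.
\end{theorem}

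The idea of weighing the height defect against the shape of $L_n$ is due to K\"uhne \cite{Kuhne2} and to Balla\"y and Sombra \cite{BS}, and $\theta$ plays the role of their inverse inradius. In Theorem~\ref{tm:equi}, the $\bar L_n$ need not approximate any adelic line bundle, and their absolute minima are not involved.

\subsection*{A converse: one-sided bounds force equidistribution}

An arbitrary function can single out any sequence as its only small one, so a converse has to involve slightly more sequences. Call an adelic $\Q$-line bundle $\bar E$ on a model \emph{effective} if a positive multiple of it has a non-zero section of norm at most $1$ at all places. A generic sequence $F'$ is \emph{weakly $h$-small} if there are a generic $h$-small sequence $F$ and a constant $C$ with
\begin{equation}\label{eq:dom}
\limsup_i h_{\bar E}(F'_i)\leq C\limsup_i h_{\bar E}(F_i)\quad\text{for every effective }\bar E.
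\end{equation}
For instance, $F'_i$ can be a Galois-invariant subset containing a fixed proportion of $F_i$. Let $\cM_v(h)$ be the set of all limit values of $(\mu_{F'_i,v})_i$, where $F'$ ranges over the weakly $h$-small sequences.

\begin{definition}
A non-empty set $\cM$ of probability measures on $X_v^\an$ is \emph{bounded on one side} if at least one of the following holds:
\begin{enumerate}
\item[(a)] there is a non-zero positive measure $\rho$ with $\mu\geq\rho$ for all $\mu\in\cM$;
\item[(b)] there are a Borel set $A$, charged by some element of $\cM$, and a finite measure $\rho$ with $\mathbf 1_A\mu\leq\rho$ for all $\mu\in\cM$.
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{theorem}\label{tm:main}
Let $h:V(\bar\Q)\to\R$ be any function. Assume that generic $h$-small sequences exist and that they all have bounded height. The following are equivalent:
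\begin{enumerate}
\item $h$ is weakly good;
\item $\cM_v(h)$ consists of a single measure for every place $v$;
\item $\cM_v(h)$ is bounded on one side for some archimedean place $v$.
\end{enumerate}
When they hold, the $\bar L_n$ in \eqref{eq:good} can be chosen arithmetically nef. Moreover, for every adelic line bundle $\bar E$ on a model, $h_{\bar E}(F_i)$ has a limit which is the same for all generic $h$-small sequences $F$.
\end{theorem}

The assumption of bounded height is implied by (1), since $L_n$ is big. Theorem~\ref{tm:main} is a zero-one law: at an archimedean place, the greatest common minorant of $\cM_v(h)$ has mass $0$ or $1$. In the first case, the least common majorant takes only the values $0$ and $+\infty$. Thus equidistribution cannot fail in one region only, nor by a bounded factor, nor within a finite-dimensional family of measures.

We briefly describe the proofs. Theorem~\ref{tm:equi} comes from an inequality which is uniform in the line bundle. It rests on an elementary bound for the second differences of weighted Vandermonde determinants. For Theorem~\ref{tm:main}, suppose that (3) holds and (1) fails. By duality, (3) yields rational functions of bounded total height whose absolute values single out arbitrarily small cells of $X(\C)$. The failure of (1) and the arithmetic Hodge index theorem yield a closed positive current $T$ of bidimension $(1,1)$. For the Dirichlet form of $T$, the truncated logarithms of these functions have bounded energy, and a measure close to the limit measure has finite energy. We show that these two facts are incompatible, essentially because a point has zero capacity on a Riemann surface.

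\subsection*{Applications}

For the heights met in practice, weakly small sequences are not needed. Call $h$ a \emph{limit height} if, for every $\epsilon>0$, there is an adelic $\Q$-line bundle $\bar D_\epsilon$ on a model such that
\[|h-h_{\bar D_\epsilon}|\leq\epsilon(1+h_{\bar H})\]
on a dense Zariski open set. This includes the heights of all adelic line bundles on $V$ in the sense of \cite{YZ}, with no positivity assumption, and the quasi-adelic heights of \cite{MY}.

\begin{corollary}\label{cor:limit}
Let $h$ be a limit height with essential minimum $0$, having a generic small sequence of bounded height. Let $v$ be archimedean, and let $\cM$ be the set of limit distributions at $v$ of the Galois orbits of generic $h$-small sequences of points of bounded height. If $\cM$ is bounded on one side, then $h$ is weakly good, so that all generic $h$-small sequences equidistribute at all places. Moreover, $h\geq c\,h_{\bar H}-C$ on a dense Zariski open set, for some constants $c,C>0$.
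\end{corollary}

Now let $f$ be a family of polarized endomorphisms parametrized by a smooth variety $V$, with marked points $\mathfrak a=(a_1,\dots,a_q)$, and let $h_{f,\mathfrak a}(t)=\sum_j\widehat h_{f_t}(a_j(t))$. By \cite{G,YZ}, small parameters equidistribute when the bifurcation measure $\mu_{f,\mathfrak a}$ is non-zero. This hypothesis is necessary in the following sense.

\begin{corollary}\label{cor:families}
Assume that $h_{f,\mathfrak a}$ has a generic small sequence of bounded height and that $\mu_{f,\mathfrak a}=0$. Then at no archimedean place is the set $\cM$ of Corollary~\ref{cor:limit} bounded on one side. In particular, small parameters do not equidistribute there.
\end{corollary}

Finally, weakly good heights account for all limit distributions of bounded height, with no smallness assumption.

\begin{corollary}\label{cor:decomp}
Let $F$ be a generic sequence of bounded height. After passing to a subsequence, there are a probability space $(\Omega,P)$ and weakly good heights $h_x$, $x\in\Omega$, with induced measures $\mu_{x,v}$, such that $\mu_{F_i,v}\to\int_\Omega\mu_{x,v}\,dP(x)$ for every place $v$.
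\end{corollary}

\subsection*{Organization of the paper}
Section~\ref{sec:ineq} establishes the uniform inequality. In Section~\ref{sec:equi} we introduce limit functionals and prove Theorem~\ref{tm:equi}. Section~\ref{sec:converse} contains the proof of Theorem~\ref{tm:main}. In Section~\ref{sec:appl} we prove the corollaries. We also show there that the weight $\theta$ cannot be lowered, and that finite places cannot replace the archimedean one in Theorem~\ref{tm:main}.

\section{A uniform height inequality}\label{sec:ineq}

\subsection{Heights and intersection numbers}\label{sec:conv}
We refer to \cite{Zhang1,Zhang2} for adelic metrics, which are always continuous here. For each place $w$, fix an embedding $\bar\Q\subset\C_w$ and put $n_w=[\K_w:\Q_w]/[\K:\Q]$. If $s$ is a section of $\bar E$ which does not vanish on a Galois-invariant finite set $S$, then
\begin{equation}\label{eq:height}
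h_{\bar E}(S)=-\sum_w n_w\int\log\|s\|_w\,d\mu_{S,w}.
\end{equation}
Arithmetic intersection numbers are divided by $[\K:\Q]$, so that $h_{\bar L}(Y)=(\bar L^{k+1})/((k+1)(L^k))$.

For a continuous Galois-invariant function $\varphi$ on $X_v^\an$, let $\Ob_v(\varphi)$ be the trivial bundle with $\|1\|_v=e^{-\varphi}$ and the trivial metric at the other places. For $c\in\R$, let $[c]=\sum_{w\mid\infty}\Ob_w(c)$. Its height function is the constant $c$. We say that $\bar L$ is (arithmetically) \emph{nef} if it is semi-positive and $h_{\bar L}\geq0$ everywhere. The intersection number of $k$ nef bundles with a nef or an effective one is non-negative.

Let $L$ be ample and $\bar L$ semi-positive. We use the arithmetic Hilbert--Samuel formula \cite{Zhang2} and Minkowski's second theorem \cite[Theorem C.2.11]{BG} in the following form. For $m$ large and divisible, $H^0(Y,mL)$ has a basis $s_1,\dots,s_N$ such that $s_j$ has norm at most $1$ at the finite places and at most $\lambda_j$ at the archimedean ones, where
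\begin{equation}\label{eq:HS}
\frac1{mN}\sum_j\log\lambda_j\leq-h_{\bar L}(Y)+o(1).
\end{equation}
In particular, $\bar L-[c]$ is effective whenever $c<h_{\bar L}(Y)$.

\subsection{Test functions}
If $v$ is archimedean, we use the chordal distance on $\P^r(\C)$, given by $d(x,y)^2=1-|\langle x,y\rangle|^2$ for unit representatives. A \emph{test function} is a Lipschitz function $\varphi$ on $X(\C)$. We put $e=1$ and $c(\varphi)=\mathrm{Lip}(\varphi)^2$.

If $v$ is finite, a \emph{test function} is a function
\[\varphi=\log\max_a|g_a|_v-\log\max_b|g'_b|_v,\]
where $(g_a)$ and $(g'_b)$ are finite families of forms over $\C_v$ of the same degree $e$, each without common zero on $X$. We put $c(\varphi)=\max\varphi-\min\varphi$.

In both cases, rational multiples of test functions are dense in $\mathscr C^0(X_v^\an)$ by the Stone--Weierstrass theorem; compare \cite[Theorem 7.12]{Gubler}. We view test functions on any model by pull-back.

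\subsection{Second differences of weighted determinants}
Let $\bar L$ be an adelic line bundle on a model $Y$, and let $s_1,\dots,s_N$ be a basis of $H^0(Y,L)\neq0$. For $y\in Y(\C_v)^N$, put $\Delta(y)=\det(s_a(y_b))$. For a bounded function $u$, put
\[D_v(u):=\sup_{y\in Y(\C_v)^N}\Big(\log\|\Delta(y)\|_v+\sum_b u(y_b)\Big).\]

\begin{lemma}\label{lm:second}
Let $\varphi$ be a test function and $N^+=h^0(Y,L+eH)$. For every integer $t\geq0$,
\[D_v(t\varphi)+D_v(-t\varphi)-2D_v(0)\leq N\log4+c(\varphi)(N^+-N)t^2.\]
\end{lemma}

The archimedean argument adapts a known way of bounding the variance of a determinantal process, see \cite{BD}. The other one is a finite-dimensional form of Yuan's proof of the arithmetic Siu inequality \cite{Yuan}.

\begin{proof}
Take two tuples $y,y'$ at which $\Delta$ does not vanish, and let $S$ be the set of their entries, so that $\#S\leq2N$. Restriction identifies $H^0(Y,L)\otimes\C_v$ with a subspace $W$ of $E=\bigoplus_{x\in S}L_x$. Endow $E$ and its exterior powers with the hermitian norms if $v$ is archimedean, and with the maximum norms otherwise. Let $G(t)$ be the logarithm of the norm of $s_1\wedge\dots\wedge s_N$ when the norm of each $L_x$ is multiplied by $e^{t\varphi(x)}$.

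The coordinates of this vector are at most $4^N$ values of $\Delta$. Hence $G(0)\leq D_v(0)+N\log2$ and $G(t)\geq\log\|\Delta(y)\|_v+t\sum\varphi(y_b)$, and similarly for $-t$ and $y'$. It is therefore enough to prove
\begin{equation}\label{eq:G}
G(t)+G(-t)-2G(0)\leq c(\varphi)(N^+-N)t^2.
\end{equation}

Assume that $v$ is archimedean, and identify $E$ isometrically with $\C^S$. Let $\Pi$ be the orthogonal projector onto $e^{t\varphi}W$. Differentiating the Gram determinant gives $G'(t)=\mathrm{tr}(\Pi\varphi)$ and
\[G''(t)=2\,\mathrm{tr}(\Pi\varphi^2)-2\,\mathrm{tr}(\Pi\varphi\Pi\varphi)=\sum_{x,x'\in S}(\varphi(x)-\varphi(x'))^2|\Pi_{xx'}|^2.\]
Choose unit representatives $z(x)\in\C^{r+1}$ of the points $\psi(x)$. The hermitian matrix $\Pi'=\sum_a z_a\Pi\bar z_a$ has entries $\Pi_{xx'}\langle z(x),z(x')\rangle$ and trace $N$. Its image lies in $e^{t\varphi}\sum_a z_aW$, so its rank is at most $N^+$. Thus $\sum|\Pi'_{xx'}|^2\geq N^2/N^+$, while $\sum|\Pi_{xx'}|^2=N$. It follows that
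\[\sum_{x,x'}d(\psi(x),\psi(x'))^2|\Pi_{xx'}|^2\leq N-\frac{N^2}{N^+}\leq N^+-N.\]
So $G''\leq c(\varphi)(N^+-N)$, which gives \eqref{eq:G}.

Assume that $v$ is finite. The residue field of $\C_v$ is infinite, so there are linear combinations $g$ of the $g_a$ and $g'$ of the $g'_b$ such that $q=g/g'$ satisfies $\log|q|_v=\varphi$ on $S$. For a subspace $P\subset E$, let $\omega_P$ generate its top exterior power, and let $J(P)$ be the logarithm of the factor by which multiplication by $q$ dilates $\omega_P$. Gaussian elimination gives $\|\omega_P\wedge x\|=\|\omega_P\|\,\mathrm{dist}(x,P)$. Hence, if $P'\subset P$ has codimension $b$,
\[b\min\varphi\leq J(P)-J(P')\leq b\max\varphi.\]
Since $g'(W+qW)$ consists of restrictions of sections of $L+eH$, we have $\dim(W+qW)\leq N^+$. So $q^jW\cap q^{j-1}W$ has codimension at most $N^+-N$ in both spaces, and
\[G(j+1)-2G(j)+G(j-1)=J(q^jW)-J(q^{j-1}W)\leq c(\varphi)(N^+-N).\]
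Summing over $|j|<t$ with weights $t-|j|$ gives \eqref{eq:G}.
\end{proof}

\subsection{The inequality}

\begin{proposition}\label{prop:uniform}
Let $\bar L$ be a semi-positive adelic $\Q$-line bundle on a model $Y$, with $L$ big and nef, and let $F$ be a generic sequence with $\varepsilon(\bar L,F)<\infty$. Then $F$ has bounded height, $\varepsilon(\bar L,F)\geq0$, and for every test function $\varphi$ at a place $v$,
\[\limsup_i\Big|\int\varphi\,d\mu_{F_i,v}-\int\varphi\,d\mu_{\bar L,v}\Big|^2\leq\frac{4e\,c(\varphi)}{n_v}\,\theta(L)\,\varepsilon(\bar L,F).\]
\end{proposition}

\begin{proof}
As $L$ is big, any ample height is at most $C h_{\bar L}+C'$ outside a hypersurface, so it is bounded along $F$. We may replace $Y$ by a resolution, and $\bar L$ by $\bar L+\delta\bar A$ with $\bar A$ ample and nef, because all terms are continuous as $\delta\to0$. So we assume that $Y$ is smooth and $L$ is ample.

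Consider the determinant $\Delta$ and the functions $D_w$ attached to $m\bar L$ and to the basis in \eqref{eq:HS}. By Hadamard's inequality,
\[\Sigma:=\sum_w n_wD_w(0)\leq-mN\big(h_{\bar L}(Y)+o(1)\big).\]
Fix an integer $t\geq0$. For $x\in Y(\bar\Q)$ with Galois orbit $\mathsf O(x)$, put
\[\Phi(x)=m\,h_{\bar L}(x)-n_vt\int\varphi\,d\mu_{\mathsf O(x),v}.\]
If $y\in Y(\bar\Q)^N$ and $\Delta(y)\neq0$, formula \eqref{eq:height} for the section $\Delta$ on $Y^N$ gives
\[\sum_b\Phi(y_b)\geq-\Sigma-n_v\big(D_v(t\varphi)-D_v(0)\big)=:NR.\]
A Zariski dense set contains such a tuple, so $\{\Phi<R\}$ is not Zariski dense. Hence $\Phi(F_i)\geq R$ for large $i$.

Let $\beta_m$ be the uniform measure on a Fekete configuration, that is, on a point of $(Y^N)_v^\an$ where $\|\Delta\|_v$ is maximal. Then $D_v(-t\varphi)\geq D_v(0)-tN\int\varphi\,d\beta_m$, and Lemma~\ref{lm:second} gives
\[\frac{D_v(t\varphi)-D_v(0)}N\leq t\int\varphi\,d\beta_m+\log4+c(\varphi)\frac{N^+-N}N\,t^2.\]
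For an ample line bundle with a continuous semi-positive metric, $\beta_m$ converges to $c_1(\bar L)_v^k/(L^k)$. This is \cite[Theorem A]{BBW} if $v$ is archimedean and \cite[Corollary D]{BGM} otherwise. Also, $(N^+-N)/N=(e\,\theta(L)+o(1))/m$ by Riemann--Roch.

Take $t=\lceil ms\rceil$ with $s\geq0$, divide $\Phi(F_i)\geq R$ by $m$, and let first $i$ and then $m$ tend to infinity. We obtain
\[n_v\,s\limsup_i\int\varphi\,d(\mu_{F_i,v}-\mu_{\bar L,v})\leq\varepsilon(\bar L,F)+n_v\,e\,c(\varphi)\,\theta(L)\,s^2.\]
For $s=0$, this says that $\varepsilon(\bar L,F)\geq0$. To conclude, optimize in $s$ and apply the same bound to $-\varphi$.
\end{proof}

\section{Weakly good height functions and equidistribution}\label{sec:equi}

\subsection{Limit functionals}\label{sec:funct}
Let $\mathbf P$ be the direct limit, over all models, of the $\Q$-vector spaces of isometry classes of adelic $\Q$-line bundles. Write $\bar E\geq0$ if $\bar E$ is effective. Since $H$ is big on every model, each $\bar E$ satisfies $-a\bar U\leq\bar E\leq a\bar U$ for some $a$, where $\bar U=\bar H+[1]$. By Minkowski's theorem, a bundle coming from $\mathrm{Spec}\,\K$ is effective as soon as its constant height is positive.

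Let $\cC$ be the conv set of $\Q$-linear maps $\ell:\mathbf P\to\R$ which are non-negative on effective classes and satisfy $\ell([c])=c$ for all $c\in\R$. By the last remark, this normalization is equivalent to $\ell(\Ob_v(c))=n_vc$ at any one place $v$.

A generic sequence $F$ \emph{converges to} $\ell$ if $h_{\bar E}(F_i)\to\ell(\bar E)$ for all $\bar E\in\mathbf P$. Up to uniformly small changes of the metrics at finitely many places, there are only countably many $\bar E$. A diagonal argument thus shows that every generic sequence of bounded height has a subsequence converging to some $\ell\in\cC$. The converse is Szachniewicz's theorem.

\begin{theorem}[Szachniewicz \cite{Sz}]\label{tm:Sz}
For every $\ell\in\cC$, there is a generic sequence of algebraic points whose Galois orbits converge to $\ell$.
\end{theorem}

In \cite{Sz}, the elements of $\cC$ are called normalised GVF functionals, and the approximation is stated for finitely many arithmetic divisors on an integral model. The above form follows by the same diagonal argument. See also \cite{QY} for a closely related result.

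If $F$ converges to $\ell$, then $\mu_{F_i,v}$ converges to the Galois-invariant probability measure $\mu_{\ell,v}$ defined by $\ell(\Ob_v(\varphi))=n_v\int\varphi\,d\mu_{\ell,v}$. If $s$ is a non-zero section of $\bar E$ of norm at most $1$ at all places, then
\begin{equation}\label{eq:log}
n_v\int-\log\|s\|_v\,d\mu_{\ell,v}\leq\ell(\bar E).
\end{equation}
Indeed, for $\bar E$ on $X$ this follows from \eqref{eq:height} by lower semicontinuity, and it shows that $\mu_{\ell,v}$ gives no mass to hypersurfaces defined over $\K$. For $\bar E$ on another model, the same argument then applies on an open set over which $\psi$ is an isomorphism.

By Theorem~\ref{tm:Sz} and Proposition~\ref{prop:uniform}, each $\ell\in\cC$ is non-negative on nef classes and satisfies Zhang's inequality
\begin{equation}\label{eq:Zhang}
h_{\bar L}(Y)\leq\ell(\bar L)\quad\text{if $\bar L$ is semi-positive and $L$ is big and nef.}
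\end{equation}

\subsection{Proof of Theorem~\ref{tm:equi}}\label{sec:proofequi}
Let $F$ be generic and $h$-small, and let $\varphi$ be a test function. Put $a_i=\int\varphi\,d\mu_{F_i,v}$ and $b_n=\int\varphi\,d\mu_{\bar L_n,v}$. By Proposition~\ref{prop:uniform} and \eqref{eq:good}, $\limsup_i|a_i-b_n|\to0$ as $n\to\infty$. Hence $(a_i)$ and $(b_n)$ converge to a common limit. By density of test functions, $\mu_{F_i,v}$ and $\mu_{\bar L_n,v}$ converge to the same probability measure $\mu_v$, which therefore does not depend on $F$. As $F$ has bounded height, $\mu_v$ is of the form $\mu_{\ell,v}$, so it gives no mass to hypersurfaces defined over $\K$.

For the last assertion we argue as in \cite{G}. Enumerate the hypersurfaces $Z_1,Z_2,\dots$ defined over $\K$, and put $F'_i=F_i\setminus(Z_1\cup\dots\cup Z_{l(i)})$. If $l(i)\to\infty$ slowly enough, then $\#F'_i/\#F_i\to1$. The sequence $F'$ is generic, it is $h$-small because $h\geq0$, and $\mu_{F_i,v}-\mu_{F'_i,v}\to0$. \qed

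\medskip

The conclusion extends to any weakly $h$-small sequence $F'$. Take $F$ and $C$ as in \eqref{eq:dom}. Since $\bar H\geq0$, the sequence $F'$ has bounded height. Let $\bar L_{n,\delta}=\bar L_n+\delta\bar A$ with $\bar A$ ample and nef. The class $\bar L_{n,\delta}-[h_{\bar L_{n,\delta}}(X_n)-\delta]$ is effective by \eqref{eq:HS}. Applying \eqref{eq:dom} to it and letting $\delta\to0$, we get $\varepsilon(\bar L_n,F')\leq C\varepsilon(\bar L_n,F)$. The above proof then gives $\mu_{F'_i,v}\to\mu_v$. This proves that (1) implies (2) in Theorem~\ref{tm:main}.

\subsection{Convergence of heights}
For nef bundles, all heights are controlled and not only the measures. The next lemma is a version of the height convergence property of \cite{BS}.

\begin{lemma}\label{lm:unique}
Let $\bar L_n\in\mathbf P$ be nef, with $L_n$ big and $\theta(L_n)\to0$. There is at most one $\ell\in\cC$ such that $\sup_n\ell(\bar L_n)<\infty$.
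\end{lemma}

\begin{proof}
Suppose that $\ell(\bar L_n)\leq B$ for all $n$. Differences of nef classes are dense in $\mathbf P$ for uniform convergence of the metrics. So it suffices to show that, for $\bar A$ nef, $\ell(\bar A)$ is the limit of $a_n=(\bar L_n^k\cdot\bar A)/(L_n^k)$.

Put $\theta_n=k(L_n^{k-1}\cdot A)/(L_n^k)$. Since $aH-A$ is effective for some $a$, we have $\theta_n\to0$. Let $t\geq1$ be an integer. The Khovanskii--Teissier inequalities give $(L_n+tA)^k\leq e^{t\theta_n}(L_n^k)$. Applying \eqref{eq:Zhang} to $\bar L_n+t\bar A$, we find
\[t\,a_ne^{-t\theta_n}\leq B+t\,\ell(\bar A).\]
Letting $n$ and then $t$ tend to infinity gives $\limsup a_n\leq\ell(\bar A)$.

Now let $c>\liminf a_n$, and choose $n$ with $c>a_n+tc\,\theta_n$. The nef class $\bar N=\bar L_n+[tc]$ satisfies
\[(\bar N^{k+1})\geq(k+1)tc\,(L_n^k)>(k+1)t(a_n+tc\,\theta_n)(L_n^k)=(k+1)(\bar N^k\cdot t\bar A).\]
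By Yuan's bigness criterion (\cite[Theorem 2.2]{Yuan}, and \cite[\S5.2]{YZ} for nef adelic bundles), this inequality implies that $\bar N-t\bar A$ is effective. Hence $t\,\ell(\bar A)\leq B+tc$ for all $t$, and $\ell(\bar A)\leq c$.
\end{proof}

\section{One-sided bounds and the converse}\label{sec:converse}

Theorem~\ref{tm:main} will follow from a statement about a single functional.

\begin{proposition}\label{prop:key}
Let $v$ be archimedean, $\ell\in\cC$ and $0<t<1$. Assume that there is a positive measure $\rho$ of mass less than $1$ such that $t\mu_{\ell',v}\leq\rho$ whenever $\ell=t\ell'+(1-t)\ell''$ with $\ell',\ell''\in\cC$. Then there are nef classes $\bar L_n\in\mathbf P$, with $L_n$ big, such that $\ell(\bar L_n)\leq1$ and $\theta(L_n)\to0$.
\end{proposition}

We prove this by contradiction in Steps 1 to 4. The product $\theta(L)\ell(\bar L)$ is invariant under scaling of $\bar L$. So we assume that there is $c_0>0$ with
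\begin{equation}\label{eq:notgood}
\theta(L)\,\ell(\bar L)\geq c_0\quad\text{for every nef $\bar L$ with $L$ big.}
\end{equation}

Write $\mu=\mu_{\ell,v}$, and let $1-3\gamma$ be the mass of $\rho$. For $x\in\P^r(\C)$, let $\bar x$ be the complex conjugate of $x$ if $v$ is real, and $\bar x=x$ otherwise. \emph{Invariant} means invariant under $x\mapsto\bar x$, and we put $B^*(x,\delta)=B(x,\delta)\cup B(\bar x,\delta)$.

We normalize $dd^c=\frac i\pi\partial\bar\partial$ and put $\omega=c_1(\bar H)_v$. The \emph{mass} of a closed positive current $T$ of bidimension $(1,1)$ on $\P^r(\C)$ is $\int\omega\wedge T$. For a smooth real function $\xi$, we put
\[\|\xi\|_T^2:=\int d\xi\wedge d^c\xi\wedge T.\]
These Dirichlet forms go back to Okada \cite{Okada}.

\subsection{Step 1 of the proof of Theorem~\ref{tm:main}: construction of currents}
Given $\tau_0,C_1>0$, let $\mathcal K$ be the set of pairs $(T,\sigma)$ with the following properties. First, $T$ is a closed positive current of bidimension $(1,1)$ and $\sigma$ is a positive measure on $\P^r(\C)$, both of the same mass $\tau\in[\tau_0,1]$. Second, $\sigma-\tau\mu$ has total variation at most $\tau\gamma/10$. Third,
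\begin{equation}\label{eq:trace}
\Big|\int\xi\,d\sigma-\int\xi\,\omega\wedge T\Big|^2\leq C_1\|\xi\|_T^2\quad\text{for every smooth invariant $\xi$.}
\end{equation}
The set $\mathcal K$ is convex and weakly compact.

\begin{lemma}\label{lm:currents}
One can choose $\tau_0$ and $C_1$ so that the following holds. For every nef $\bar M$ on a smooth model $Y$ with $\ell(\bar M)\leq5/t$, there are a closed positive current $\tilde T$ on $Y(\C)$ and a measure $\sigma$ such that $(\psi_*\tilde T,\sigma)\in\mathcal K$ and $(M\cdot\tilde T)\leq1$.
\end{lemma}

\begin{proof}
Choose $\bar A$ ample and nef with $\ell(\bar A)\leq1$, and put $\bar L_0=\bar H+\bar M+\bar A$. Then $\ell(\bar L_0)\leq B:=\ell(\bar H)+5/t+1$. Let $L$ be the underlying ample $\Q$-line bundle and $\tau=\theta(L)/k$. We have $\tau\leq1$ since $L-H$ is nef, and $\tau\geq\tau_0:=c_0/(kB)$ by \eqref{eq:notgood}.

We first change the metric at $v$ by a bounded amount, so as to bring its Monge--Amp\`ere measure close to $\mu$. For a continuous invariant function $f\geq0$ on $X(\C)$, let $\bar L_f$ be obtained from $\bar L_0+\Ob_v(f)$ by replacing the weight at $v$ by its plurisubharmonic envelope. This envelope is continuous, since $L$ is ample and $Y$ is smooth. It lies between the weights of $\bar L_0$ and $\bar L_0+\Ob_v(f)$, so $\bar L_f$ is nef.

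The number $E(f)=n_v^{-1}(h_{\bar L_f}(Y)-h_{\bar L_0}(Y))$ is the normalized energy at equilibrium. By \cite[Theorem B]{BB}, the concave function $E$ is differentiable, with derivative $\mu_{\bar L_f,v}$ at $f$. By \eqref{eq:Zhang} and $h_{\bar L_0}(Y)\geq0$,
\[\Phi(f):=E(f)-\int f\,d\mu\leq B/n_v.\]

Put $R=20B/(n_v\gamma)$. Let $(\chi_a)$ be a finite continuous invariant partition of unity on $X(\C)$, each $\chi_a$ being supported in a set $B^*(x_a,\delta)$. Choose $f=\sum f_a\chi_a$ maximizing $\Phi$ under the constraints $0\leq f_a\leq R$. The partial derivatives of $\Phi$ there are $b_a=\int\chi_a\,d(\mu_{\bar L_f,v}-\mu)$. Thus $f_a=R$ if $b_a>0$, and $f_a=0$ if $b_a<0$. By concavity and $\Phi(0)=0$,
\[R\sum_a\max(b_a,0)=\sum_a f_ab_a\leq\Phi(f)\leq B/n_v.\]
As $\sum b_a=0$, this gives
\begin{equation}\label{eq:TV}
\sum_a\Big|\int\chi_a\,d(\mu_{\bar L_f,v}-\mu)\Big|\leq\frac\gamma{10}.
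\end{equation}

Write $\bar L=\bar L_f$, and put $\tilde T=c_1(\bar L)_v^{k-1}/(L^k)$, $T=\psi_*\tilde T$ and $\sigma=\tau\mu_{\bar L,v}$. Both $T$ and $\sigma$ have mass $\tau$, and $(M\cdot\tilde T)\leq(L\cdot\tilde T)=1$.

Since $\bar L$ is nef and $L$ is big, the arithmetic Hodge index theorem \cite{YZH} says that the form
\[\langle\bar E,\bar E'\rangle=-(\bar E\cdot\bar E'\cdot\bar L^{k-1})/(L^k)\]
is positive semi-definite on the integrable classes with $(E\cdot L^{k-1})=0$. Two such classes are $\bar E=\bar H-\tau\bar L$ and $\Ob_v(\xi)$. We have
\[\langle\Ob_v(\xi),\Ob_v(\xi)\rangle=n_v\|\xi\|_T^2,\qquad
\langle\bar E,\Ob_v(\xi)\rangle=n_v\Big(\int\xi\,d\sigma-\int\xi\,\omega\wedge T\Big).\]
The classes $\bar H$ and $\bar L$ are nef, and $\bar L-\bar H$ is the sum of a nef class and an effective one. Using \eqref{eq:Zhang}, we get
\[\langle\bar E,\bar E\rangle\leq2\frac{(\bar H\cdot\bar L^k)}{(L^k)}\leq2(k+1)h_{\bar L}(Y)\leq2(k+1)(B+R).\]
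The Cauchy--Schwarz inequality now gives \eqref{eq:trace} with $C_1=2(k+1)(B+R)/n_v$.

Finally, let $\delta\to0$ and take a limit value of $(\tilde T,\sigma)$. The cohomology class of $\tilde T$ is fixed, and \eqref{eq:trace} passes to the limit. Since the measures are invariant, \eqref{eq:TV} becomes the required bound on the total variation. The constants $\tau_0$ and $C_1$ do not depend on $\bar M$.
\end{proof}

\subsection{Step 2 of the proof of Theorem~\ref{tm:main}: construction of rational functions}
The next lemma is a duality argument. It is modelled on Douglas' link between extremal measures and density in $L^1$ \cite{Douglas}; for duality applied to essential minima, see \cite{BMQS}. Write $h_W$ for the Weil height on $\P^1$.

\begin{lemma}\label{lm:functions}
For every integer $m\geq3$, there are finitely many points $x_j\in X(\C)$, functions $g_j\in\K(X)^*$ and reals $c_j$, and an integer $N\geq1$, with the following properties. Put $u_j=\frac1N\log|g_j|_v+c_j$, and let $\bar M_m=\frac1N\sum_jg_j^*\Ob(1)$, where $\Ob(1)$ is the nef bundle defining $h_W$. Then:
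\begin{enumerate}
\item $\ell(\bar M_m)\leq5/t$;
\item $\sum_j\int\max(u_j,0)\,d\mu\leq2/t$;
\item the union of the sets $B^*(x_j,1/m)\cap\{u_j\geq\gamma/2\}$ has $\mu$-measure at least $\gamma/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\bar E\in\mathbf P$, put
\[q(\bar E)=\inf\big\{\ell(\bar D^+)+t\,n_vc\ :\ \bar E=\bar D^+-\bar D^-+\Ob_v(c),\ \bar D^\pm\geq0,\ c\in\R\big\}.\]
This function is sublinear, and it is finite since $q\geq t\ell$. A linear form $\nu\leq q$ satisfies $0\leq\nu\leq\ell$ on effective classes, and $\nu(\Ob_v(c))=t\,n_vc$. So $\nu/t$ and $(\ell-\nu)/(1-t)$ both belong to $\cC$. By the Hahn--Banach theorem, which holds for real-valued forms on $\Q$-vector spaces, $q$ is the supremum of these forms $\nu$. The assumption of Proposition~\ref{prop:key} therefore gives
\begin{equation}\label{eq:q}
q(\Ob_v(\varphi))\leq n_v\int\varphi\,d\rho\quad\text{for every continuous invariant }\varphi\geq0.
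\end{equation}

By inner regularity of $\mu$, there are finitely many continuous invariant functions $0\leq\varphi_j\leq1$ with disjoint supports, $\mathrm{supp}\,\varphi_j\subset B^*(x_j,1/m)$, such that the numbers $p_j=\int\varphi_j\,d\mu$ have sum at least $1-\gamma$. By \eqref{eq:q}, we can write $\Ob_v(\varphi_j-c_j)=\bar D_j^+-\bar D_j^-$ with $\bar D_j^\pm\geq0$, in such a way that the numbers $d_j^\pm=\ell(\bar D_j^\pm)/n_v$ satisfy
\[\sum_j(d_j^++tc_j)\leq1-2\gamma\leq\sum_jp_j-\gamma.\]
Since $c_j=p_j-d_j^++d_j^-$, this reads $\gamma+t\sum d_j^-\leq(1-t)\sum(p_j-d_j^+)$. Hence
\begin{equation}\label{eq:sums}
\sum_j(p_j-d_j^+)\geq\gamma,\qquad\sum_jd_j^-\leq\frac1t,\qquad\sum_j|c_j|\leq\frac3t.
\end{equation}

For $N$ divisible enough, choose non-zero sections $s_j^\pm$ of $N\bar D_j^\pm$ such that $a^\pm_{j,w}:=-\frac1N\log\|s_j^\pm\|_w\geq0$ at every place $w$. Their quotient $g_j=s_j^+/s_j^-$ is a rational function, and
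\[u_j=\varphi_j-a^+_{j,v}+a^-_{j,v},\qquad\tfrac1N\log|g_j|_w=a^-_{j,w}-a^+_{j,w}\quad(w\neq v).\]
If $F$ converges to $\ell$, then for large $i$ formula \eqref{eq:height} gives
\[\tfrac1N(h_W\circ g_j)(F_i)\leq h_{\bar D_j^-}(F_i)+n_v\int(\varphi_j+|c_j|)\,d\mu_{F_i,v}.\]
Summing over $j$ and using \eqref{eq:sums} and $n_v\leq1$, we get (1).

By \eqref{eq:log}, $\int a^\pm_{j,v}\,d\mu\leq d_j^\pm$. As $\max(u_j,0)\leq\varphi_j+a^-_{j,v}$, this gives (2).

Finally, the function $\sum_j\min(\max(u_j,0),\varphi_j)$ takes values in $[0,1]$ and is at least $\sum_j(\varphi_j-a^+_{j,v})$. Its integral is thus at least $\gamma$, so it is at least $\gamma/2$ on a set of measure at least $\gamma/2$. At each point at most one term of the sum is non-zero, and (3) follows.
\end{proof}

\subsection{Step 3 of the proof of Theorem~\ref{tm:main}: one current for all scales}
We turn the functions $u_j$ attached to a given $m$ into smooth functions on $\P^r(\C)$. Fix a smooth function $\beta:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\gamma/2,\infty)$, with $0\leq\beta'\leq4/\gamma$.

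Write each $g_j$ as a quotient of forms over $\K$ which do not vanish identically on $X$, and let $s$ be the product of all these forms. Put $\kappa=\kappa_0(S^{-1}\log\|s\|_v)$, where $S$ is large and $\kappa_0:\R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Let $\Theta(x)=S^{-2}\int_{-\infty}^x\kappa_0'(y/S)^2\,dy$, which is $O(1/S)$. We have $dd^c\log\|s\|_v=-\deg(s)\,\omega$ where $s\neq0$, so Stokes' formula gives
\[\|\kappa\|_T^2=\deg(s)\int\Theta(\log\|s\|_v)\,\omega\wedge T=O(1/S),\]
uniformly in the closed positive currents $T$ of mass at most $1$. If $J$ is the number of indices $j$, we can thus choose $S$ so that $2J\|\kappa\|_T^2\leq1$ for all such $T$, and $\mu\{\kappa\neq1\}\leq\gamma/20$. Define smooth invariant functions on $\P^r(\C)$ by
\[\eta_j=\frac{\kappa\,\beta(u_j)}{\big(1+\sum_l\kappa^2\beta(u_l)^2\big)^{1/2}},\qquad\text{and put}\quad\mathcal E_m(T)=\sum_j\|\eta_j\|_T^2.\]
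Note that $\sum_j\eta_j^2\leq1$.

By Lemma~\ref{lm:functions}(2), $\sum_l\beta(u_l)$ has integral at most $8/(\gamma t)$. So it exceeds $C_2:=32/(\gamma^2t)$ on a set of measure at most $\gamma/4$. With Lemma~\ref{lm:functions}(3), we obtain
\begin{equation}\label{eq:Gm}
\mu(G_m)\geq\frac\gamma5,\quad\text{where}\quad G_m:=\bigcup_jB^*(x_j,1/m)\cap\Big\{\eta_j^2\geq\frac1{1+C_2}\Big\}.
\end{equation}

\begin{lemma}\label{lm:minimax}
There is $(T,\sigma)\in\mathcal K$ such that $\mathcal E_m(T)\leq C_3:=1+8/\gamma$ for all $m\geq3$.
\end{lemma}

\begin{proof}
Let $Y$ be a smooth model on which the $g_j$ attached to $m$ are morphisms to $\P^1$. Let $\tilde T$ be a closed positive current on $Y(\C)$ such that $T=\psi_*\tilde T$ has mass at most $1$. The form $d\beta(u_j)\wedge d^c\beta(u_j)$ is the pull-back by $g_j$ of a smooth form on $\P^1(\C)$ of total mass $\frac1N\int_\R\beta'^2\leq4/(N\gamma)$. Hence $\sum_j\|\beta(u_j)\|^2_{\tilde T}\leq\frac4\gamma(M_m\cdot\tilde T)$. The map $b\mapsto b/(1+|b|^2)^{1/2}$ is $1$-Lipschitz on $\R^J$, so
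\begin{equation}\label{eq:energy}
\mathcal E_m(T)\leq\sum_j\|\kappa\,\beta(u_j)\|_T^2\leq1+\frac8\gamma(M_m\cdot\tilde T).
\end{equation}

Let $(\lambda_m)$ be finitely many non-negative rational numbers with sum $1$. By Lemma~\ref{lm:functions}(1), we can apply Lemma~\ref{lm:currents} to $\bar M=\sum\lambda_m\bar M_m$, on a smooth model resolving all the functions involved. With \eqref{eq:energy}, this gives a pair $(T,\sigma)\in\mathcal K$ such that $\sum\lambda_m\mathcal E_m(T)\leq C_3$.

The functions $\mathcal E_m$ are affine and continuous on $\mathcal K$, so the image of $\mathcal K$ under $(\mathcal E_3,\dots,\mathcal E_n)$ is compact and convex. If it were disjoint from $(-\infty,C_3]^{n-2}$, it would be strictly separated from this set by a linear form with non-negative coefficients. These could be taken rational, contradicting the previous paragraph. So the closed sets $\{\mathcal E_m\leq C_3\}\subset\mathcal K$ have the finite intersection property, and we conclude by compactness.
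\end{proof}

\subsection{Step 4 of the proof of Theorem~\ref{tm:main}: a capacity estimate}
Fix $(T,\sigma)$ as in Lemma~\ref{lm:minimax}. We need an inequality of Caccioppoli type.

\begin{lemma}\label{lm:cacc}
Let $\eta$ and $w$ be smooth functions on $\P^r(\C)$ with $0\leq w\leq1$ and $dd^cw\geq-\omega$. Then
\[\frac12\int\eta^2\,dw\wedge d^cw\wedge T+\int\eta^2(\omega+dd^cw)\wedge T\leq2\int\eta^2\,\omega\wedge T+8\|\eta\|_T^2.\]
\end{lemma}

\begin{proof}
Denote the three integrals by $a^2$, $b$ and $p$, in this order. By Stokes' formula and the Cauchy--Schwarz inequality,
\begin{align*}
b-2p\leq\int\eta^2(1+w)\,dd^cw\wedge T&=-a^2-2\int\eta(1+w)\,d\eta\wedge d^cw\wedge T\\
&\leq-a^2+4a\|\eta\|_T\leq-\frac{a^2}2+8\|\eta\|_T^2.\qedhere
\end{align*}
\end{proof}

For $x\in\P^r(\C)$ and $0<\delta\leq1/3$, put
\[w_{x,\delta}=\frac{\log\big(1+d(\cdot,x)^2/\delta^2\big)}{\log(1+\delta^{-2})}.\]
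In unitary affine coordinates $z$ centred at $x$, we have
\[2\omega+dd^c\log(d(\cdot,x)^2+\delta^2)=dd^c\log\big((1+\delta^2)|z|^2+\delta^2\big).\]
Since $\log(1+\delta^{-2})>2$, the function $w_{x,\delta}$ satisfies the assumptions of Lemma~\ref{lm:cacc}. Moreover, for an absolute constant $c>0$,
\begin{equation}\label{eq:curv}
\omega+dd^cw_{x,\delta}\geq\frac c{\delta^2\log(1/\delta)}\,\omega\quad\text{on }B(x,\delta).
\end{equation}
With the points $x_j$ and the functions $\eta_j$ attached to $m$, define
\[w_j=\tfrac12\big(w_{x_j,1/m}+w_{\bar x_j,1/m}\big),\qquad\xi_m=\sum_j\eta_j^2(1-w_j).\]
The function $\xi_m$ is smooth, invariant and non-negative. It has three further properties.

\smallskip
\emph{(i) The energies $\|\xi_m\|_T$ are bounded.} Using $\sum\eta_j^2\leq1$, the Cauchy--Schwarz inequality and Lemma~\ref{lm:cacc}, we find
\[\|\xi_m\|_T^2\leq8\,\mathcal E_m(T)+2\sum_j\int\eta_j^2\,dw_j\wedge d^cw_j\wedge T\leq8C_3+4(2+8C_3).\]

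\emph{(ii) The integrals $\int\xi_m\,\omega\wedge T$ tend to $0$.} Fix $\delta\leq1/3$. By \eqref{eq:curv} and Lemma~\ref{lm:cacc}, applied to $w_{x_j,\delta}$ and $w_{\bar x_j,\delta}$,
\[\sum_j\int_{B^*(x_j,\delta)}\eta_j^2\,\omega\wedge T\leq\frac2c(2+8C_3)\,\delta^2\log(1/\delta).\]
Outside $B^*(x_j,\delta)$ we have $w_j\geq\log(1+\delta^2m^2)/\log(1+m^2)$, which tends to $1$ as $m\to\infty$. So $\limsup_m\int\xi_m\,\omega\wedge T=O(\delta^2\log(1/\delta))$, and $\delta$ is arbitrary.

\smallskip
\emph{(iii) The integrals $\int\xi_m\,d\sigma$ stay away from $0$.} On $B^*(x_j,1/m)$ we have $w_j\leq2/3$. Hence $\xi_m\geq1/(3+3C_2)$ on $G_m$. By \eqref{eq:Gm} and the definition of $\mathcal K$, we have $\sigma(G_m)\geq\tau_0\gamma/10$.

\medskip

Let $\mathcal H$ be the Hilbert space obtained as the separated completion of the space of smooth invariant functions for $\|\cdot\|_T$. For every smooth invariant $\zeta$, property (ii) gives
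\[\Big|\int d\xi_m\wedge d^c\zeta\wedge T\Big|=\Big|\int\xi_m\,dd^c\zeta\wedge T\Big|\leq C_\zeta\int\xi_m\,\omega\wedge T\longrightarrow0.\]
Together with (i), this shows that $\xi_m\to0$ weakly in $\mathcal H$. By \eqref{eq:trace}, the linear form $\xi\mapsto\int\xi\,d\sigma-\int\xi\,\omega\wedge T$ is continuous on $\mathcal H$. Using (ii) again, we get $\int\xi_m\,d\sigma\to0$, which contradicts (iii). So \eqref{eq:notgood} is false, and Proposition~\ref{prop:key} is proved. \qed

\subsection{Step 5 of the proof of Theorem~\ref{tm:main}: faces of $\cC$}
A \emph{face} of $\cC$ is a non-empty convex subset $\mathcal F$ with the following property: if $t\ell'+(1-t)\ell''\in\mathcal F$, with $0<t<1$ and $\ell',\ell''\in\cC$, then $\ell',\ell''\in\mathcal F$.

\begin{proposition}\label{prop:face}
Let $\mathcal F$ be a face of $\cC$ such that $\{\mu_{\ell,v}:\ell\in\mathcal F\}$ is bounded on one side for some archimedean $v$. Then $\mathcal F$ is a single point $\ell_0$, and there are nef classes $\bar L_n$, with $L_n$ big, such that $\ell_0(\bar L_n)\leq1$ and $\theta(L_n)\to0$.
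\end{proposition}

\begin{proof}
Let $\ell\in\mathcal F$, and suppose that $\ell=t\ell'+(1-t)\ell''$ with $\ell',\ell''\in\cC$. Then $\ell',\ell''\in\mathcal F$.

In case (a) of the definition, put $A=X(\C)$ and $t=1/2$. We have $t\mu_{\ell',v}\leq\mu_{\ell,v}-\rho/2$, a measure of mass less than $1$. In case (b), we have $t\mu_{\ell',v}\leq\mathbf 1_{X(\C)\setminus A}\,\mu_{\ell,v}+t\rho$. This measure has mass less than $1$ if $\mu_{\ell,v}(A)>0$ and $t$ is small. In both cases, Proposition~\ref{prop:key} applies to every $\ell\in\mathcal F$ with $\mu_{\ell,v}(A)>0$.

Let $\ell_0$ be such an element, and let $\ell_1\in\mathcal F$ be arbitrary. Proposition~\ref{prop:key} applies to $(\ell_0+\ell_1)/2$. It gives nef classes with $\theta\to0$ on which both $\ell_0$ and $\ell_1$ are at most $2$. By Lemma~\ref{lm:unique}, $\ell_1=\ell_0$.
\end{proof}

We can now finish the proof of Theorem~\ref{tm:main}. We saw in \S\ref{sec:proofequi} that (1) implies (2), and (2) clearly implies (3). Assume (3).

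Let $\mathcal F$ be the set of $\ell\in\cC$ for which there are a generic $h$-small sequence $F$ and a constant $C$ such that $\ell(\bar E)\leq C\limsup_ih_{\bar E}(F_i)$ for all $\bar E\geq0$. It contains the limits of all convergent generic $h$-small sequences, so it is non-empty. It is convex, because two generic $h$-small sequences can be interleaved into one. It is then a face, as elements of $\cC$ are non-negative on effective classes.

By Theorem~\ref{tm:Sz}, $\mu_{\ell,v}\in\cM_v(h)$ for every $\ell\in\mathcal F$. Conversely, every element of $\cM_v(h)$ has this form, since weakly $h$-small sequences have bounded height. So Proposition~\ref{prop:face} applies, and gives $\mathcal F=\{\ell_0\}$ and nef classes $\bar L_n$.

Every generic $h$-small sequence $F$ has bounded height and has $\ell_0$ as its only limit value. Hence it converges to $\ell_0$. Since $h_{\bar L_n}(X_n)\geq0$, we obtain $0\leq\varepsilon(\bar L_n,F)\leq\ell_0(\bar L_n)\leq1$. As $\theta(L_n)\to0$, this proves \eqref{eq:good}, together with the last two assertions of the theorem. \qed

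\section{Applications and optimality of the hypotheses}\label{sec:appl}

\subsection{Limit heights and families of dynamical systems}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
If $F$ converges to $\ell\in\cC$, then $h(F_i)$ converges to $\ell(h):=\lim_{\epsilon\to0}\ell(\bar D_\epsilon)$. The function $\ell\mapsto\ell(h)$ is affine. It is non-negative by Theorem~\ref{tm:Sz}, since the essential minimum is $0$. So $\mathcal F=\{\ell\in\cC:\ell(h)=0\}$, which is non-empty by assumption, is a face. Again by Theorem~\ref{tm:Sz}, $\cM=\{\mu_{\ell,v}:\ell\in\mathcal F\}$. Proposition~\ref{prop:face} gives $\mathcal F=\{\ell_0\}$ and nef classes $\bar L_n$.

Suppose that no inequality $h\geq c\,h_{\bar H}-C$ holds on a dense open set. Then there is a generic sequence of points $x_i$ with $h(x_i)<h_{\bar H}(x_i)/i-i$. As $\liminf h(x_i)\geq0$, we have $h_{\bar H}(x_i)\to\infty$ and $h(x_i)/h_{\bar H}(x_i)\to0$. Along a subsequence, $\alpha(\bar E)=\lim_ih_{\bar E}(x_i)/h_{\bar H}(x_i)$ exists for all $\bar E\in\mathbf P$. The form $\alpha$ is non-negative on effective classes, and
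\[\alpha([c])=0,\qquad\alpha(\bar H)=1,\qquad|\alpha(\bar D_\epsilon)|\leq\epsilon.\]
So $\ell_0+\alpha$ is a second element of $\mathcal F$, a contradiction.

The inequality therefore holds, and all generic $h$-small sequences have bounded height. They all converge to $\ell_0$, and \eqref{eq:good} follows as in Step 5.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Let $d\geq2$ be the degree of the family. In \cite[\S3]{G}, the $n$-th iterate of the marked points is used to define a nef class $\bar L_n$ on a model. It is shown there that $(L_n^k)$ tends to the mass of $\mu_{f,\mathfrak a}$ and, using the estimate of Call and Silverman \cite{CS}, that
\[|h_{f,\mathfrak a}-h_{\bar L_n}|\leq Cd^{-n}(1+h_{\bar H}).\]
So $h_{f,\mathfrak a}$ is a limit height. Its essential minimum is $0$, since it is non-negative and has a generic small sequence.

If $\cM$ were bounded on one side, Corollary~\ref{cor:limit} would give a rational $c>0$ such that, for all large $n$, the function $h_{\bar L_n}-c\,h_{\bar H}$ is bounded below on a dense open set. Then $L_n-cH$ has non-negative degree on every curve meeting this set. Hence it has non-negative intersection with every product of $k-1$ nef classes. This gives $(L_n^k)\geq c^k(H^k)$ for all large $n$, which contradicts $\mu_{f,\mathfrak a}=0$.
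\end{proof}

\subsection{Arbitrary sequences of bounded height}

\begin{proof}[Proof of Corollary~\ref{cor:decomp}]
We may assume that $F$ converges to some $\ell\in\cC$. The linear forms $\lambda$ on $\mathbf P$ which are non-negative on effective classes and satisfy $\lambda(\bar U)=1$ form a metrizable compact convex set. By Choquet's theorem, $\ell=\int\lambda\,d\nu(\lambda)$ for a finite measure $\nu$ carried by its extreme points.

If $\lambda([1])=0$, then $\lambda$ vanishes on all the classes $\Ob_v(\varphi)$. Otherwise, $\ell_\lambda=\lambda/\lambda([1])$ is an extreme point of $\cC$. So $dP=\lambda([1])\,d\nu$ is a probability measure, and $\mu_{\ell,v}=\int\mu_{\ell_\lambda,v}\,dP(\lambda)$ for all $v$.

It remains to attach a weakly good height to an extreme point $\ell_0$ of $\cC$. Choose a generic sequence of points converging to $\ell_0$. Put $h=0$ on their Galois orbits, and $h=1+h_{\bar H}$ elsewhere. Along a generic $h$-small sequence, the points outside these orbits contribute $o(1)$ to every height, so the sequence converges to $\ell_0$. Proposition~\ref{prop:face}, applied to the face $\{\ell_0\}$, shows that $h$ is weakly good.
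\end{proof}

\subsection{Comparison with good heights, and two examples}\label{sec:sharp}
We first check that (G2) and (G3) bound $\theta(L_n)$. This is clear if $k=1$. If $k>1$, it follows from the identity
\[\big((\bar H+[1])^2\cdot\bar L_n^{k-1}\big)-\big(\bar H^2\cdot\bar L_n^{k-1}\big)=2(H\cdot L_n^{k-1}).\]
In \cite{G}, condition (G3) is written as an upper bound only. This is the same as our reading when the $\bar L_n$ are nef, as they are in the dynamical applications there. The following example shows that an upper bound alone is not enough in general, and that \eqref{eq:good} is sharp.

\begin{lemma}\label{lm:sharp}
For every $\delta>0$, there are a function $h\geq0$ on $\P^1\times\P^1$ over $\Q$ and nef classes $\bar L_n$ satisfying \textup{(G1)} and \textup{(G2)}, such that
\[\limsup_n\theta(L_n)\,\varepsilon(\bar L_n,F)\leq\delta\]
for every generic $h$-small sequence $F$, and such that these sequences have no common limit distribution at the archimedean place.
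\end{lemma}

\begin{proof}
Let $\bar A_1,\bar A_2$ be the two pull-backs of the bundle defining $h_W$, and use the Segre embedding. Put
\[h(x,y)=h_W(x)+\max(0,h_W(y)-\delta),\qquad\bar L_n=n\bar A_1+n^{-1}\bar A_2.\]
Then $(L_n^2)=2$, $\theta(L_n)=n+1/n$ and $h_{\bar L_n}(X)=0$, and $\mu_{\bar L_n,v}$ does not depend on $n$. Every generic $h$-small sequence satisfies $\varepsilon(\bar L_n,F)\leq\delta/n$.

Choose an integer $q\geq(\log2)/\delta$ and a generic sequence $(\zeta_i,\zeta'_i)$ of pairs of roots of unity. The Galois orbits of $(\zeta_i,\zeta'_i)$ and of $(\zeta_i,2^{1/q}\zeta'_i)$ form two generic sequences on which $h$ vanishes. The first lies on $|y|=1$ and the second on $|y|=2^{1/q}$.
\end{proof}

So the weight $\theta(L_n)$ in \eqref{eq:good} cannot be replaced by one of smaller order. The classes $\bar L_n-[n^2]$ still satisfy (G1) and (G2), and their intersection numbers in (G3) are bounded from above.

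\medskip

Finally, the place in Theorem~\ref{tm:main}(3) has to be archimedean. On $\mathbb A^1$ over $\Q$, let
\[h(x)=\min(h_W(x),h_W(x-3)).\]
A generic $h$-small sequence has bounded height. It splits into two Galois-invariant parts according to which term is smaller. At a prime $p$, the generic small sequences of both $h_W(x)$ and $h_W(x-3)$ equidistribute towards the Dirac mass at the Gauss point, so the same holds for $h$. By \eqref{eq:dom}, every element of $\cM_p(h)$ is bounded by a multiple of this Dirac mass, hence equal to it. So $\cM_p(h)$ is a single measure for every prime $p$. Yet $\cM_\infty(h)$ contains the uniform measures on the circles $|x|=1$ and $|x-3|=1$, and $h$ is not weakly good.

\end{document}
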